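\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\Hyp}[5]{{}_{#1}F_{#2}\left(\left.\begin{matrix}#3\\ #4\end{matrix}\,\right|\,#5\right)}

\title{Short proofs for the multiple orthogonal polynomials associated with hypergeometric branched continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lima showed that the type II multiple orthogonal polynomials on the step-line, for linear functionals whose moments are ratios of products of Pochhammer symbols, are terminating hypergeometric series. We prove this theorem in half a page, for all admissible parameters at once and without summation theorems, contour integrals, or limits. When the parameters are listed along two sequences, the summand in the orthogonality conditions telescopes, and the non-vanishing conditions follow by counting roots.

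The same device produces one contiguous relation that can be read in two directions. Read forwards, it gives Lima's branched continued fractions. Read backwards, it is a recurrence for the polynomials. This yields a second proof of the theorem, in which no sum is evaluated, together with the recurrence coefficients and the generalised Stieltjes--Rogers polynomials.
\end{abstract}

\section{Introduction and motivation}

This paper concerns multiple orthogonality with respect to $m=\max(r,s)$ linear functionals with moments of the form
\[
\frac{(a_1)_n\cdots(a_r)_n}{(b_1)_n\cdots(b_s)_n},\qquad n\in\N.
\]
The main theorem of Lima \cite[Th.~6.1]{Lima} identifies the type II polynomials on the step-line as terminating ${}_{s+1}F_r$ series. Its special cases include the Laguerre, Jacobi, and Bessel polynomials and the families in \cite{KZ,LL1,LL2}. Lima also relates these polynomials to branched continued fractions for ratios of hypergeometric series, building on P\'etr\'eolle, Sokal, and Zhu \cite{PSZ} and on Sokal \cite{Sokal}.

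The proof in \cite{Lima} writes each orthogonality condition as a series ${}_{r+s+1}F_{r+s}$ at $1$. It then uses inequalities between sums of ceilings, Minton's summation theorem \cite{Minton}, and a limiting form of that theorem. The non-vanishing conditions take up much of the argument and require two separate evaluations. Wolfs \cite{Wolfs} later derived the polynomials for closely related weights, and for all multi-indices near the diagonal, treating $r=s$, $r>s$, and $r<s$ in turn. For $r=s$, he represents the polynomial by a contour integral and studies its poles, while normality is established by separate arguments. Ma\~nas \cite{Manas} has extended Wolfs's systems with $r\geq s$ to mixed-type orthogonality using Mellin transforms.

Our simplification is to arrange the numbers $a_i+e$ and $b_j+e$, $e\in\Z$, in two sequences, with the value $1$ at unused positions. Every product of Pochhammer symbols in the problem is then a block of consecutive terms, whatever $r$ and $s$ are. The sum to be computed becomes the $n$-th difference of a product of $n-1$ factors of degree at most one, so it vanishes. In the boundary case, vanishing would force the two sequences to share a term in a way that the hypotheses forbid. Thus the non-vanishing conditions need no evaluation at all.

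This proof keeps Lima's plan of substituting the polynomial into the functionals. The sequences are a shifted and padded form of his $a'_k$ and $b'_k$ \cite[Cor.~5.4]{Lima}, which he uses for the continued fractions but not for the orthogonality. Finite differences are a classical tool for terminating series, including Minton's (see \cite{Chu}), and products like those in \eqref{product} appear in Krattenthaler's determinant lemma \cite[Lemma~3]{Kratt}.

We also give a second proof, by a different route, which derives the orthogonality from the contiguous relation behind the continued fractions. Its key step is to reverse the two sequences. The remaining ideas are known: the Euler--Gauss method \cite{PSZ}, the lattice-path proof of orthogonality \cite{Viennot,Sokal}, and the passage to $(m+1)$-fold symmetric polynomials \cite{DM,LimaSym}. We prove everything that we use.

Section \ref{background} fixes the notation. Section \ref{main} states and proves the main theorem. Section \ref{bcf}, which is not needed for that proof, contains the branched continued fractions, the second proof, and its consequences.

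\section{Background}\label{background}

\subsection{Hypergeometric series and their parameters}

We write $\N=\{0,1,2,\dots\}$ and $(z)_n=z(z+1)\cdots(z+n-1)$, and we work over a field $\K$ of characteristic zero. Empty products equal $1$. Hypergeometric series are formal:
\[
\Hyp{r}{s}{a_1,\dots,a_r}{b_1,\dots,b_s}{t}=\sum_{d\geq0}\frac{(a_1)_d\cdots(a_r)_d}{(b_1)_d\cdots(b_s)_d}\,\frac{t^d}{d!}.
\]
Throughout, we fix $r,s\in\N$ with $m=\max(r,s)\geq1$, and integers
\[
1\leq\sigma_1<\dots<\sigma_r\leq m,\qquad 1\leq\lambda_1<\dots<\lambda_s\leq m.
\]
Necessarily $\sigma_i=i$ if $r\geq s$ and $\lambda_j=j$ if $r\leq s$, so these are exactly the choices allowed in \cite{Lima}. For $k\in\Z$, put
\begin{equation}\label{shifts}
a_i^{(k)}=a_i+\ceil{\frac{k+1-\sigma_i}{m+1}},\qquad
b_j^{(k)}=b_j+\ceil{\frac{k+1-\lambda_j}{m}}.
\end{equation}
For $0\leq k\leq m-1$, this adds $1$ to the parameters with $\sigma_i\leq k$ or $\lambda_j\leq k$ and leaves the others unchanged.

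\subsection{Multiple orthogonal polynomials}

Let $v_0,\dots,v_{m-1}$ be linear functionals on $\K[x]$. A sequence of monic polynomials $P_n$ of degree $n$ is \emph{$m$-orthogonal} with respect to them if, for all $k,n\in\N$ and $0\leq\ell\leq m-1$,
\begin{equation}\label{orth}
v_\ell\big[x^kP_n\big]=0\quad\text{if } mk+\ell<n,
\qquad
v_\ell\big[x^kP_n\big]\neq0\quad\text{if } mk+\ell=n.
\end{equation}
These are the type II multiple orthogonal polynomials on the step-line. Such a sequence is unique. Indeed, the difference of two solutions of degree $n$ is a combination of $P_0,\dots,P_{n-1}$. If $P_{mk+\ell}$ were the first to occur in it, the functional $f\mapsto v_\ell[x^kf]$ would not annihilate that difference.

\subsection{Finite differences}

\begin{lemma}\label{diff}
A function $F:\{0,\dots,n\}\to\K$ satisfies $\sum_{z=0}^n(-1)^z\binom nzF(z)=0$ if and only if it agrees with a polynomial of degree less than $n$.
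\end{lemma}

\begin{proof}
Interpolate $F$ by a polynomial of degree at most $n$. The sum is $(-1)^n\Delta^nF(0)$, where $\Delta F(z)=F(z+1)-F(z)$. Since $\Delta z^k=kz^{k-1}+\cdots$, it equals $(-1)^nn!$ times the coefficient of $z^n$.
\end{proof}

\section{Explicit expressions as terminating hypergeometric series}\label{main}

In this section, we prove the main theorem.

\begin{theorem}[{\cite[Th.~6.1]{Lima}}]\label{mainthm}
Let $a_1,\dots,a_r,b_1,\dots,b_s\in\K$ be such that, for all $i,j$ and all $c\in\N$, we have $a_i+c\neq0$, $b_j+c\neq0$, and
\begin{equation}\label{hyp}
b_j-a_i+c\neq0\quad\text{if }\sigma_i\leq\lambda_j,
\qquad
b_j-a_i+1+c\neq0\quad\text{if }\sigma_i>\lambda_j.
\end{equation}
Define linear functionals by
\begin{equation}\label{moments}
v_\ell[x^n]=\frac{\big(a_1^{(\ell)}\big)_n\cdots\big(a_r^{(\ell)}\big)_n}{\big(b_1^{(\ell)}\big)_n\cdots\big(b_s^{(\ell)}\big)_n},\qquad n\in\N,\quad 0\leq\ell\leq m-1.
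\end{equation}
Then the $m$-orthogonal polynomial sequence with respect to $(v_0,\dots,v_{m-1})$ exists and is given by
\begin{equation}\label{poly}
P_n(x)=\frac{(-1)^n(a_1)_n\cdots(a_r)_n}{\big(b_1^{(n-1)}\big)_n\cdots\big(b_s^{(n-1)}\big)_n}\;
\Hyp{s+1}{r}{-n,b_1^{(n-1)},\dots,b_s^{(n-1)}}{a_1,\dots,a_r}{x}.
\end{equation}
\end{theorem}

The parameters may be numbers or indeterminates. In the latter case the hypotheses hold automatically, and the moments and coefficients lie in the ring $\Q(b_1,\dots,b_s)[a_1,\dots,a_r]$ used in \cite{Lima}.

\begin{proof}
The polynomial \eqref{poly} is monic of degree $n$, and \eqref{orth} is trivial for $n=0$, so let $n\geq1$. Define two sequences by
\begin{equation}\label{pq}
p_{\sigma_i+me}=a_i+e,\qquad q_{\lambda_j+me}=b_j+e\qquad(e\in\Z).
\end{equation}
Call all other terms \emph{vacant} and set them equal to $1$. As a function of $z$, the term $p_{\nu+mz}$ is $1$ if $p_\nu$ is vacant and $p_\nu+z$ otherwise. The same holds for $q_{\nu+mz}$.

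The products $A_N=p_1\cdots p_N$ and $B_N=q_1\cdots q_N$ are nonzero. A block of $mz$ consecutive terms contains $z$ consecutive members of each progression in \eqref{pq}. Hence, with $N=mk+\ell$, formulas \eqref{moments} and \eqref{poly} read
\[
v_\ell\big[x^{k+z}\big]=\frac{B_\ell}{A_\ell}\,\frac{A_{N+mz}}{B_{N+mz}},
\qquad
P_n(x)=\frac{P_n(0)}{B_{n-1}}\sum_{z=0}^n(-1)^z\binom nz\frac{B_{n-1+mz}}{A_{mz}}\,x^z.
\]
Therefore $v_\ell[x^kP_n]$ is a nonzero multiple of
\begin{equation}\label{sum}
\sum_{z=0}^n(-1)^z\binom nzF(z),\qquad\text{where}\quad F(z)=\frac{A_{N+mz}}{A_{mz}}\,\frac{B_{n-1+mz}}{B_{N+mz}}.
\end{equation}

If $N<n$, then
\begin{equation}\label{product}
F(z)=p_{1+mz}\cdots p_{N+mz}\;q_{N+1+mz}\cdots q_{n-1+mz}
\end{equation}
is a product of $n-1$ factors of degree at most one. So \eqref{sum} vanishes by Lemma \ref{diff}.

If $N=n$, then $F(z)=p_{1+mz}\cdots p_{n+mz}/q_{n+mz}$. Suppose that \eqref{sum} vanishes. By Lemma \ref{diff}, there is a polynomial $G$ of degree less than $n$ with
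\[
p_{1+mz}\cdots p_{n+mz}=q_{n+mz}\,G(z)
\]
for $z=0,\dots,n$. Both sides are polynomials in $z$ of degree at most $n$, so they are identical. If $q_n$ were vacant, we would have $s<m=r$, no $p_\nu$ would be vacant, and the two sides would have different degrees. So the right-hand side has the root $z=-q_n$, and therefore $p_\nu=q_n$ for some non-vacant $p_\nu$ with $\nu\leq n$. Writing $\nu=\sigma_i+me$ and $n=\lambda_j+mf$, we get
\[
b_j-a_i+(f-e)=0\qquad\text{with}\qquad m(f-e)\geq\sigma_i-\lambda_j>-m.
\]
Thus $f-e\geq0$, and $f-e\geq1$ if $\sigma_i>\lambda_j$. This contradicts \eqref{hyp}.
\end{proof}

Condition \eqref{hyp} is also necessary. If it fails, then $p_{\sigma_i}=q_n$ for some $i$ and some $n=\lambda_j+mf\geq\sigma_i$. For $N=n$, the function $F$ is then a polynomial of degree less than $n$, and the second half of \eqref{orth} fails. In particular, for numerical parameters, the inequality printed as $\sigma_i>j+1$ in the arXiv version of \cite[Th.~6.1]{Lima} has to be read as $\sigma_i\geq j+1$.

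\section{Branched continued fractions and a second proof}\label{bcf}

In this section, we establish one contiguous relation (Lemma \ref{contiguous}). We read it forwards to obtain the branched continued fractions (Theorem \ref{bcfthm}) and backwards to obtain the polynomials (Proposition \ref{reverse}). The two readings together prove Theorem \ref{mainthm} again.

The parameters are now indeterminates. We add a parameter $a_{r+1}$, with $\sigma_{r+1}=m+1$, and extend \eqref{shifts} to it. We keep the sequence $q$ from \eqref{pq} and replace $p$ by
\[
\pi_{\sigma_i+(m+1)e}=a_i+e\qquad(1\leq i\leq r+1,\ e\in\Z),
\]
again with vacant terms equal to $1$. The first members of these progressions after position $k$ are $a_i^{(k)}$ and $b_j^{(k)}$. Hence, for $k\in\Z$ and $d\in\N$,
\begin{equation}\label{blocks}
\pi_{k+1}\cdots\pi_{k+(m+1)d}=\prod_{i=1}^{r+1}\big(a_i^{(k)}\big)_d,
\qquad
q_{k+1}\cdots q_{k+md}=\prod_{j=1}^{s}\big(b_j^{(k)}\big)_d.
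\end{equation}

\subsection{Construction of the branched continued fractions}

The next lemma gives a common form to the three contiguous relations of \cite[Lemma~14.1]{PSZ}.

\begin{lemma}\label{contiguous}
Let $(\pi_\nu)_{\nu\in\Z}$ and $(q_\nu)_{\nu\in\Z}$ be any sequences that are arithmetic progressions along each residue class modulo $m+1$ and modulo $m$, respectively, with all $q_\nu\neq0$. For $k\in\Z$, put $\delta_k=\pi_{k+m+1}q_k-\pi_kq_{k+m}$ and
\begin{equation}\label{galpha}
g_k(t)=\sum_{d\geq0}\frac{\pi_{k+1}\cdots\pi_{k+(m+1)d}}{q_{k+1}\cdots q_{k+md}}\,\frac{t^d}{d!},
\qquad
\alpha_{k+m}=\delta_k\,\frac{\pi_{k+1}\cdots\pi_{k+m}}{q_k\cdots q_{k+m}}.
\end{equation}
Then
\begin{equation}\label{forward}
g_k(t)-g_{k-1}(t)=\alpha_{k+m}\,t\,g_{k+m}(t).
\end{equation}
\end{lemma}

\begin{proof}
Both sides have constant term $0$. For $d\geq1$, the coefficient of $t^d$ on the left is
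\[
\frac{\pi_{k+1}\cdots\pi_{k+(m+1)d-1}}{d!\;q_k\cdots q_{k+md}}\,\big(\pi_{k+(m+1)d}\,q_k-\pi_k\,q_{k+md}\big).
\]
The bracket is affine in $d$, with values $0$ at $d=0$ and $\delta_k$ at $d=1$, so it equals $d\,\delta_k$. Taking out the factor $\alpha_{k+m}$ leaves the coefficient of $t^{d-1}$ in $g_{k+m}$.
\end{proof}

For our sequences, \eqref{blocks} gives
\begin{equation}\label{ghyp}
g_k(t)=\Hyp{r+1}{s}{a_1^{(k)},\dots,a_{r+1}^{(k)}}{b_1^{(k)},\dots,b_s^{(k)}}{t},
\qquad
\delta_k=\begin{cases}
1&\text{if $q_k$ is vacant},\\
-1&\text{if $\pi_k$ is vacant},\\
q_k-\pi_k&\text{if neither is}.
\end{cases}
\end{equation}
The two terms are never both vacant, because $m=\max(r,s)$.

\begin{theorem}[{\cite[Th.~5.5]{Lima}}]\label{bcfthm}
The ratios $f_k=g_k/g_{k-1}$, $k\in\N$, of the series \eqref{ghyp} are given by the $m$-branched continued fraction with the coefficients \eqref{galpha}:
\[
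f_k(t)=\cfrac{1}{1-\alpha_{k+m}\,t\displaystyle\prod_{i_1=1}^m\cfrac{1}{1-\alpha_{k+m+i_1}\,t\displaystyle\prod_{i_2=1}^m\cfrac{1}{1-\cdots}}}\,.
\]
\end{theorem}

\begin{proof}
Dividing \eqref{forward} by $g_k$ gives $f_k=1/(1-\alpha_{k+m}\,t\,f_{k+1}\cdots f_{k+m})$. Now iterate. Each substitution determines one more power of $t$.
\end{proof}

The four expressions for $\alpha_{k+m}$ in \cite[Th.~5.5]{Lima} follow from \eqref{galpha} and \eqref{ghyp} on writing $a'_k=\pi_{k+m+1}$ and $b'_k=q_{k+m}$ and omitting the vacant factors.

\subsection{Reversing the sequences}

From now on, $a_{r+1}=1$. Then $\pi_0=0$, so $g_{-1}=1$ and $\alpha_0=\dots=\alpha_{m-1}=0$. For $h\in\Z$, define
\begin{equation}\label{Q}
Q_h(y)=\sum_{d\geq0}\frac{(-1)^d}{d!}\,\frac{\pi_{h+1-(m+1)d}\cdots\pi_h}{q_{h-md}\cdots q_{h-1}}\,y^{h-(m+1)d}.
\end{equation}
For $h\geq0$, the terms with $(m+1)d>h$ contain $\pi_0$, so $Q_h$ is a monic polynomial of degree $h$.

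\begin{proposition}\label{reverse}
For $n,h\in\N$, we have $Q_{(m+1)n}(y)=P_n\big(y^{m+1}\big)$ and
\begin{equation}\label{backward}
y\,Q_h(y)=Q_{h+1}(y)+\alpha_h\,Q_{h-m}(y).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{blocks}, the coefficient of $y^{(m+1)(n-d)}$ in $Q_{(m+1)n}$ is
\[
(-1)^d\binom nd\frac{\prod_{i=1}^r(a_i+n-d)_d}{\prod_{j=1}^s\big(b_j^{(n-1)}+n-d\big)_d},
\]
which is the coefficient of $x^{n-d}$ in \eqref{poly}.

The reversed sequences $\pi^*_\nu=\pi_{-\nu}$ and $q^*_\nu=q_{-\nu-1}$ also satisfy the hypotheses of Lemma \ref{contiguous}. For them, \eqref{galpha} gives
\[
y^h\,g^*_{-h-1}\big(-y^{-m-1}\big)=Q_h(y),\qquad \alpha^*_{m-h-1}=-\alpha_h.
\]
So \eqref{forward} for these sequences, with $k=-h-1$ and $t=-y^{-m-1}$, becomes \eqref{backward} after multiplication by $y^{h+1}$.
\end{proof}

For $m=1$, this is the classical description of the Pad\'e denominators of ${}_2F_1(a,1;b;t)$. For general $m$, Lima notes that $x^nP_n(1/x)$ is a series ${}_{r+1}F_s$ with reflected parameters \cite[\S6.1]{Lima}. The point here is that the reflection turns the contiguous relation into a recurrence with the \emph{same} coefficients $\alpha_h$.

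\subsection{Orthogonality via lattice paths}

A \emph{path} is a walk on $\N$ whose steps are rises $h\to h+1$, of weight $1$, and falls $h\to h-m$, of weight $\alpha_h$. Its weight is the product of the weights of its steps. By \eqref{backward}, the coefficient of $Q_k$ in $y^MQ_h$ is the total weight of the paths of $M$ steps from $h$ to $k$.

Let $Z_{k,d}$ be the total weight of the paths from $0$ to $k$ with $d$ falls. These paths have $k+(m+1)d$ steps. Clearly $Z_{k,0}=1$, and removing the last step gives $Z_{k,d}=Z_{k-1,d}+\alpha_{k+m}Z_{k+m,d-1}$ for $d\geq1$, where $Z_{-1,d}=0$. By \eqref{forward} and $g_{-1}=1$, the coefficients of the $g_k$ obey the same rules. Induction on the number of steps gives
\begin{equation}\label{Z}
\sum_{d\geq0}Z_{k,d}\,t^d=g_k(t)\qquad(k\in\N).
\end{equation}

\begin{proof}[Second proof of Theorem \ref{mainthm}]
For $0\leq\ell\leq m-1$, we have $a_{r+1}^{(\ell)}=1$. So \eqref{ghyp} and \eqref{Z} give $v_\ell[x^d]=Z_{\ell,d}$, which is the coefficient of $Q_\ell$ in $y^{\ell+(m+1)d}$. By linearity, $v_\ell[x^kP_n]$ is the coefficient of $Q_\ell$ in $y^MQ_{(m+1)n}$, where $M=\ell+(m+1)k$. It is therefore the weight of the paths of $M$ steps from $(m+1)n$ to $\ell$.

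Such a path cannot end below
\[
(m+1)n-mM=\ell+(m+1)(n-mk-\ell).
\]
If $n>mk+\ell$, there is no path, and $v_\ell[x^kP_n]=0$. If $n=mk+\ell$, every step is a fall, and
\begin{equation}\label{norm}
v_\ell\big[x^kP_n\big]=\alpha_{\ell+m}\,\alpha_{\ell+2m}\cdots\alpha_{\ell+Mm}.
\end{equation}
These identities specialise to all parameters allowed in the theorem. Indeed, $\alpha_m=\pi_1\cdots\pi_m/(q_1\cdots q_m)$, so only terms $q_\nu$ with $\nu\geq1$ occur in their denominators.

It remains to see that $\delta_h\neq0$ for $h\geq1$, since $\pi_\nu\neq0$ for $\nu\geq1$. By \eqref{ghyp}, either $\delta_h=\pm1$, or $h=\sigma_i+(m+1)e=\lambda_j+mf$ with $e\geq0$ and $\delta_h=b_j-a_i+f-e$. In the latter case $m(f-e)\geq\sigma_i-\lambda_j>-m$. So $\delta_h\neq0$ by \eqref{hyp} if $i\leq r$, while $\delta_h\in b_j+\N$ if $i=r+1$.
\end{proof}

\subsection{Recurrence relation and generalised $m$-Stieltjes--Rogers polynomials}

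The generalised $m$-Stieltjes--Rogers polynomial $S^{(m)}_{n,k}(\alpha)$ is the total weight of the paths of $(m+1)n$ steps from $0$ to $(m+1)k$.

\begin{corollary}[{\cite[Ths.~6.6 and 7.1]{Lima}}]
The polynomials \eqref{poly} satisfy
\[
P_{n+1}(x)=x\,P_n(x)-\sum_{k=0}^{\min(m,n)}\gamma^{[k]}_{n-k}P_{n-k}(x),
\qquad
\gamma_n^{[k]}=\sum_{m\geq\ell_0>\dots>\ell_k\geq0}\;\prod_{j=0}^k\alpha_{(m+1)(n+j)+\ell_j}.
\]
Moreover, for $0\leq k\leq n$,
\[
S^{(m)}_{n,k}(\alpha)=\binom nk\frac{\prod_{i=1}^r(a_i+k)_{n-k}}{\prod_{j=1}^s\big(b_j^{(k)}+k\big)_{n-k}}.
\]
\end{corollary}

\begin{proof}
Expand $y^{m+1}Q_{(m+1)n}$ over the paths of $m+1$ steps from $(m+1)n$, as in \cite[\S3.1]{LimaSym}. The path with no falls contributes $P_{n+1}$, and a path with $k+1$ falls ends at $(m+1)(n-k)$. If its falls are preceded by $\ell_k<\dots<\ell_0$ steps, then they start from the heights $(m+1)(n-k+j)+\ell_j$ for $0\leq j\leq k$. Choices that would leave $\N$ contribute nothing, since $\alpha_h=0$ for $0\leq h<m$. This gives the recurrence.

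For the second formula, $S^{(m)}_{n,k}(\alpha)=Z_{(m+1)k,\,n-k}$. By \eqref{Z}, this is the coefficient of $t^{n-k}$ in $g_{(m+1)k}$, whose parameters are $a_1+k,\dots,a_r+k,1+k$ and $b_1^{(k)}+k,\dots,b_s^{(k)}+k$.
\end{proof}

\section*{Final remarks}

The proof in Section \ref{main} is the shorter way to Theorem \ref{mainthm} alone. The proof in Section \ref{bcf} shows why the polynomials are hypergeometric: they are the series of the continued fraction with the parameter sequences read backwards. It also expresses the nonzero constants in \eqref{orth} as the products \eqref{norm}. We have not revisited the results of \cite{Lima} on total positivity, zeros, and asymptotics, or the multi-indices off the step-line treated in \cite{Wolfs}.

\end{document}
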